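\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amsfonts,bm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Ehf}{E_{\rm hf}}
\newcommand{\abg}{a_{\rm bg}}

\begin{document}
\title{Microwave--Induced Fano--Feshbach Resonances\\ at Arbitrary Field Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the s--wave scattering length of bosonic alkali
atoms dressed by a microwave field of arbitrary strength. The eight coupled
channels of the problem contain only one electronic singlet, which reduces it
to a scalar equation. At weak field this equation reproduces the published
coupled--channel widths for $^{23}$Na, $^{41}$K, $^{87}$Rb and $^{133}$Cs to
about 10\%. It also leads to three improved resonances. In $^7$Li, a
transition to the last singlet level is about 45 times wider than the known
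one. In $^{87}$Rb, two poles merge near 10~G, and the width in frequency
reaches 270~kHz instead of 6~kHz. With two tones, the tolerance of the
$^{87}$Rb resonance to the microwave amplitude rises from 0.025\% to 15\%, at
the price of a finite inelastic width.
\end{abstract}
\maketitle

Much of the physics of ultracold gases relies on tuning the scattering length
$a$ with a Fano--Feshbach resonance (FFR), where a molecular level crosses the
threshold of the colliding pair \cite{chin}. The crossing is usually produced
by a static magnetic field. For sodium and rubidium the useful fields are
close to 1000~G, which excludes the low--field regime of spinor gases.

Papoular, Shlyapnikov and Dalibard showed that a microwave (mw) field can
produce the crossing at zero static field \cite{psd,thesis}. For a weak mw of
amplitude $B_0$ and frequency $\omega$ they found
\begin{equation}
 a=\abg\Big(1+\frac{\Delta\omega}{\omega-\omega_{\rm res}}\Big),
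 \label{eq:hyp}
\end{equation}
with a width $\Delta\omega\propto B_0^2$ and a shift $\alpha B_0^2$ of
$\omega_{\rm res}$, both computed numerically. At 1~G the width is 1400~Hz for
$^{23}$Na, but only 60~Hz for $^{87}$Rb and 6~Hz for $^7$Li. For $^{87}$Rb the
shift is 2000 times the width. They also found a non--hyperbolic resonance in
$^{133}$Cs, and left the modeling of large $B_0$ open. Amplitudes of 8~G have
since been applied to sodium \cite{ballu}. At such amplitudes the Rabi
frequency of $^{87}$Rb is comparable to the binding energy of its dimer, and
the $B_0^2$ law fails.

In this paper we solve the coupled--channel problem of Ref.~\cite{psd}
analytically for all $B_0$, treating the short--range phases as independent of
energy. The result is Eq.~(\ref{eq:law}). It gives the weak--field widths and
shifts, counts the resonances at strong field, and shows that the $B_0^2$ law
saturates. We then use the solution to construct the three resonances
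announced in the abstract. All numbers are obtained by substitution in the
formulas below.

The closest earlier treatment is that of Hanna {\it et al.} \cite{hanna}. They
evaluated a multichannel quantum--defect model with radiofrequency dressing
numerically, and pointed out that circular polarization can close all
spin--exchange loss channels. We use the same short--range approximation.
Coupled--channel studies \cite{tscherbul,owens} showed that bound--free
coupling requires unequal scattering lengths, as is known from zero--range
Franck--Condon factors \cite{chinjul}. Rabi--coupled atoms with zero--range
interactions have been solved exactly \cite{petrov,lavoine,tononi,bleu}. Those
solutions describe halo states, such as the last level of Cs$_2$, but not the
van der Waals levels that produce the other mw--FFRs. The new step here is
that the hyperfine structure makes the exchange interaction a rank--one
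perturbation of the triplet problem, with its full van der Waals spectrum.

We consider two identical bosons of mass $m$ and nuclear spin $i$, and write
$n=2i+1$. The atomic levels $f_\pm=i\pm1/2$ are split by $\Ehf$. We set
$\hbar=m=1$ and quote energies as ordinary frequencies. In the frame rotating
with a $\sigma^+$ field, the s--wave Hamiltonian is exactly
time--independent:
\begin{align}
 H&=-\partial_r^2+V_T(r)+[V_S(r)-V_T(r)]P_S+h,\\
 h&=V_{\rm hf}-\omega F_z+b\,(S^++S^-),\quad b=\mu_{\rm B}B_0 .
\end{align}
Here $V_{S,T}$ are the singlet and triplet potentials, with scattering lengths
$a_{S,T}$, and $P_S$ projects on the singlet. The total electron spin is
$\bm S$ and the total spin is $\bm F$. As in Ref.~\cite{psd}, the magnetic
dipole interaction between the atoms is neglected.

Let $\ket j$ be the eigenstates of $h$, with energies $\epsilon_j$ measured
from the lowest one, $\ket0$. The atoms collide in $\ket0$, so that all other
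channels are closed and $a$ is real. We assume that there is a radius $r_0$
beyond which $V_S=V_T$, and within which $h$ is negligible compared with the
potentials. This is the accumulated--phase condition \cite{verhaar} used in
Ref.~\cite{psd}, without its energy--derivative corrections.

The tail of the potential enters through one function. Let $A(\epsilon)$ be
the scattering length of a potential that has this tail and a level with
binding energy $\epsilon$. It tends to $1/\sqrt\epsilon$ as $\epsilon\to0$.
For a tail $-C_6/r^6$, with $\beta=C_6^{1/4}$, $E_\beta=1/\beta^2$ and
$\bar a=0.478\,\beta$, one has \cite{raab}
\begin{equation}
\begin{split}
 A&=\bar a\,[1+\cot\pi\mathcal F],\\
 \mathcal F&\simeq0.2059\,y-\tfrac18+0.0651/y,\quad
 y=(\epsilon/E_\beta)^{1/3}.
\end{split}
\label{eq:A}
\end{equation}
The second line is the large--$y$ expansion, which we use only for $y>1.8$.
We define $Q(\epsilon)=1/[A(\epsilon)-a_T]$. At each triplet level $E_T$ it
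has a pole, $Q\simeq\rho/(E_T-\epsilon)$, with
\begin{equation}
 \rho=\frac1{|A'(E_T)|}
 \simeq\frac{3E_T\,\bar a/\pi}
 {[\bar a^2+(a_T-\bar a)^2]\,(0.2059\,y-0.0651/y)} .
 \label{eq:rho}
\end{equation}

We start by stating the main result. The coupled--channel model of
Ref.~\cite{psd} keeps the eight symmetric spin states with $M_F\ge2i-1$.
Exactly one of them is a singlet,
$\ket\sigma=\ket{S=0,\,I=M_I=2i-1}$. Let $p_j=|\bra j\sigma\rangle|^2$ be the
singlet weight of the dressed channel $j$. Then, for every $B_0$ and $\omega$,
\begin{equation}
 \boxed{\;\frac{p_0}{a-a_T}+\sum_{j\neq0}\frac{p_j}{A(\epsilon_j)-a_T}
 =\frac1{a_S-a_T}\;}
 \label{eq:law}
\end{equation}

To prove it, let $u\to r-a_T$ and $v\to1$ be the zero--energy solutions for
$r>r_0$. The regular triplet solution is $u$, and the regular singlet solution
is $u-(a_S-a_T)v$. A regular solution of the full problem therefore has, at
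$r_0$, the value and slope of $u\ket X-v\ket Y$, where
\begin{equation}
 \ket Y=(a_S-a_T)P_S\ket X .
 \label{eq:bc}
\end{equation}
For $r>r_0$ the dressed channels decouple. By the definition of $A$, the
decaying solution $\chi_{\epsilon}$ at energy $-\epsilon$ can be normalized to
match $Q(\epsilon)u-v$ at $r_0$. The open--channel solution is proportional to
$u-(a-a_T)v$. It has the same form, which we call $\chi_0$, with $Q$ replaced
by $Q_0=1/(a-a_T)$. Hence
\begin{equation}
 \ket{\Psi}=\sum_j\chi_{\epsilon_j}(r)\ket j\bra jY\rangle,\qquad
 \ket X=\hat Q\ket Y,
\end{equation}
where $\hat Q$ is diagonal in the dressed basis, with entries $Q_0$ and
$Q(\epsilon_j)$. Equation~(\ref{eq:bc}) now says that $\ket Y$ is a singlet
and that
\begin{equation}
 P_S\hat Q\ket Y=\ket Y/(a_S-a_T).
 \label{eq:full}
\end{equation}
This holds for any set of spin channels, including the complete one. With the
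eight channels, $\ket Y\propto\ket\sigma$, and Eq.~(\ref{eq:law}) follows.

We also need overlaps. Integrating the derivative of the Wronskian of two
solutions from $r_0$ to infinity, and using $u'v-uv'=1$, gives
\begin{equation}
 \int\chi_\epsilon\chi_{\epsilon'}\,dr
 =\frac{Q(\epsilon)-Q(\epsilon')}{\epsilon-\epsilon'} .
 \label{eq:overlap}
\end{equation}
One of the two functions may be $\chi_0$. In particular
$Q'=\int\chi_\epsilon^2\,dr>0$, and the normalized triplet bound state matches
$\sqrt\rho\,u$ at $r_0$.

We first consider a weak field. Let $g,g'$ be the two atomic states of highest
$m_f$ in $f_-$, and $e,e',e''$ the three highest in $f_+$. We write $\ket{xy}$
for the normalized symmetric pair state. The entrance channel is $\ket{gg}$,
and the resonant triplet level lies in $\ket\eta=\ket{ge}$. The
Clebsch--Gordan coefficients for a spin $1/2$ give
\begin{align}
 \ket\sigma={}&\tfrac{\sqrt{n-1}}{n}\big(\ket{gg}-\ket{e'e'}\big)
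 -\tfrac{n-2}{\sqrt2\,n}\ket{ge'}\nonumber\\
 &+\sqrt{\tfrac{n-2}{2n}}\,\ket{g'e}+\tfrac1{\sqrt n}\ket{ee''},
 \label{eq:sigma}\\
 S^-\ket\eta={}&\sqrt{\tfrac{2(n-1)}n}\,\ket{gg}+\tfrac1{\sqrt n}\ket{ge'}
 \nonumber\\
 &-\tfrac{\sqrt{n-2}}n\ket{g'e}-\tfrac{\sqrt2}n\ket{ee''}.
 \label{eq:Seta}
\end{align}
Let $\Pi_k$ project on the states with $k=0,1,2$ atoms in $f_+$. For
$M_F=2i-1$ these lie at the energy $k\Ehf$. The weights
$w_k=\bra\sigma\Pi_k\ket\sigma$ are
\begin{equation}
 (w_0,w_1,w_2)=n^{-2}\big(n-1,\,(n-1)(n-2),\,2n-1\big).
\end{equation}
At $B_0=0$, Eq.~(\ref{eq:law}) fixes $d\equiv\abg-a_T$:
\begin{equation}
 \frac{w_0}d+w_1Q(\Ehf)+w_2Q(2\Ehf)=\frac1{a_S-a_T}.
 \label{eq:abg}
\end{equation}
For sodium ($a_S=18.81\,a_0$) this gives $\abg=54.7\,a_0$, against
$54.54\,a_0$ from a full coupled--channel fit \cite{knoop}.

The mw gives the channel $\eta$, at energy $\epsilon_\eta\simeq\Ehf-\omega$,
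the singlet amplitude
$b\sum_k\bra\sigma\Pi_kS^-\ket\eta/(\epsilon_\eta-k\Ehf)$. By
Eqs.~(\ref{eq:sigma}) and (\ref{eq:Seta}), the three numerators are
$\sqrt2\,n^{-3/2}(n-1,\,2-n,\,-1)$. In terms of the atomic Rabi frequency
$\Omega=2b\sqrt{(n-1)/n}$, we find at $\epsilon_\eta=E_T$
\begin{align}
 p&\equiv\frac{p_\eta}{w_0}=\frac{\Omega^2C^2}{2E_T^2},\\
 C&=1+\frac{E_T}{n-1}\Big[\frac{n-2}{\Ehf-E_T}+\frac1{2\Ehf-E_T}\Big].
\end{align}
Near the pole of $Q(\epsilon_\eta)$, Eq.~(\ref{eq:law}) reads
$1/(a-a_T)=1/d-p\rho/(E_T-\epsilon_\eta)$. This is Eq.~(\ref{eq:hyp}), with
\begin{equation}
 \abg\,\Delta\omega=p\,\rho\,d^2
 \label{eq:width}
\end{equation}
and with the pole at $\epsilon_\eta=E_T-p\rho d$. The second--order shift of
$\epsilon_\eta$ follows from Eq.~(\ref{eq:Seta}) and from
$\bra{ee}S^+\ket\eta=\bra{gg}S^-\ket\eta$. In the eight--channel space we
obtain
\begin{equation}
\begin{split}
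 \alpha B_0^2=p\rho d+\frac{2b^2}{n^2}\Big[&\frac{n(n-1)}{E_T}
 -\frac{n-1}{\Ehf-E_T}\\
 &-\frac1{2\Ehf-E_T}\Big].
\end{split}
\label{eq:shift}
\end{equation}

\begin{table}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 &$^7$Li&$^{23}$Na&$^{41}$K&$^{87}$Rb&$^{133}$Cs\\
\hline
$\Ehf$ (MHz)&803.5&1772&254.0&6835&9193\\
$E_T$ (MHz)&12000&200&140&25&110\\
$E_\beta$ (MHz)&121.9&19.44&5.147&1.521&0.666\\
$\bar a$ ($a_0$)&31.06&42.95&62.54&78.99&96.51\\
$a_T$ ($a_0$)&$-26.87$&64.30&60.54&98.98&2400\\
$\abg$ ($a_0$)&7.87&54.54&63.85&100.4&$-2500$\\
\hline
$\rho$ (MHz$/a_0$)&87.9&8.53&3.57&0.571&0.00171\\
$C^2$&0.0099&1.22&3.79&1.01&1.02\\
\hline
$\Delta\omega$ (Hz), Eq.~(\ref{eq:width})&2.7&1340&350&54&$-4750$\\
$\Delta\omega$ (Hz), Ref.~\cite{psd}&6&1400&350&60&$-4500$\\
\hline
$\alpha$ (kHz/G$^2$), Eq.~(\ref{eq:shift})&0.33&6.7&21&121&29\\
$\alpha$ (kHz/G$^2$), Ref.~\cite{psd}&0.33&6.8&21&120&30\\
\hline
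\end{tabular}
\caption{\label{tab}Closed--form widths (at $B_0=1$~G) and shifts, compared
with the coupled--channel values. The energies $E_T$ and the cesium scattering
lengths are those of Ref.~\cite{psd}. The other scattering lengths are from
Refs.~\cite{gross,knoop,falke,kempen}, except $\abg$ for $^7$Li and $^{41}$K,
which is given by Eq.~(\ref{eq:abg}) with $a_S=34.33\,a_0$ and $85.53\,a_0$.
No parameter is adjusted.}
\end{table}

Table~\ref{tab} compares these formulas with Ref.~\cite{psd}. All five shifts
agree to 5\%, and four of the widths to 10\%. The width for $^7$Li differs by
a factor of two. It is sensitive to the inputs, because both $C$ and $\abg$
result from near cancellations. The smallness of $C$ also explains why this
resonance is so narrow. When $E_T\gg\Ehf$ the three paths interfere
destructively, since $S^+\ket\sigma=0$, and in $^7$Li this costs a factor of
100.

This suggests using a shallower level of $^7$Li. By the argument leading to
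Eq.~(\ref{eq:law}), the bound states with $F=M_F=2i-1$ have binding energies
$E_b$ given by
\begin{equation}
 \sum_kw_k\,Q(E_b+k\Ehf)=\frac1{a_S-a_T}.
 \label{eq:Eb}
\end{equation}
For sodium the highest root is 289~MHz, and the measured value is 299.66~MHz
\cite{ballu}. For $^7$Li it is $E_b=1571$~MHz, and it derives from the last
singlet level. A linearly polarized field $\sqrt2B_0\cos(\omega t)\,\bm e_z$,
which has the same intensity as before, reaches this level by stimulated
emission at $\omega=E_b$. The mechanism is that of modulation--induced
resonances \cite{smith}, here with no bias field. The normalized bound state,
and the scattering state that tends to $(r-\abg)\ket{gg}$, are
\begin{equation*}
 \frac1{\sqrt N}\sum_k\chi_{E_b+k\Ehf}\Pi_k\ket\sigma,\qquad
 \frac d{\sqrt{w_0}}\sum_l\chi_{l\Ehf}\Pi_l\ket\sigma,
\end{equation*}
with $N=\sum_kw_kQ'(E_b+k\Ehf)$. The product $|\abg\Delta\omega|$ is the
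squared matrix element of $\sqrt2\,bS_z$ between them:
\begin{equation}
 |\abg\Delta\omega|=\frac{2b^2d^2}{w_0N}
 \Big(\sum_{k,l}t_{kl}D_{kl}\Big)^2 .
 \label{eq:Li}
\end{equation}
Here $t_{kl}=\bra\sigma\Pi_kS_z\Pi_l\ket\sigma$, and $D_{kl}$ is the overlap
(\ref{eq:overlap}) for $\epsilon=E_b+k\Ehf$ and $\epsilon'=l\Ehf$.

The symmetric matrix $t$ is fixed by three facts. Its rows sum to zero because
$S_z\ket\sigma=0$. Next, $t_{02}=0$ because $S_z$ acts on one atom at a time.
Finally, the Land\'e factors give $t_{00}=-w_0(n-2)/n$ and
$t_{22}=w_2(n-2)/n$. For $n=4$,
\begin{equation}
 t=\frac1{32}\begin{pmatrix}-3&3&0\\3&4&-7\\0&-7&7\end{pmatrix}.
\end{equation}
In units of $10^{-3}/a_0$, the values of $Q$ are $(14.37,15.99,17.48)$ in the
bound state and $(28.79,12.33,14.45)$ in the scattering state. In units of
$10^{-6}/(a_0\,{\rm MHz})$ we then have $\sum t_{kl}D_{kl}=0.403$ and
$N=1.93$. At $B_0=1$~G this yields $|\abg\Delta\omega|=2100\,a_0$~Hz, or
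$|\Delta\omega|=270$~Hz. This is 45 times the published width, and 100 times
the width of the triplet resonance in the present model. The frequency drops
from about 12~GHz to 1.6~GHz. Since $\omega>\Ehf$ for both resonances, both
come with a nonresonant two--body loss of order $B_0^2$, which we have not
evaluated.

We now turn to strong $\sigma^+$ fields. Let $\delta=\omega-\Ehf$ and
$\epsilon=\sqrt{\delta^2+\Omega^2}$. We assume that $\epsilon$ is small
compared with $\Ehf$, and with the distance from threshold to any molecular
level of the remote hyperfine channels. These channels then act only through
$\abg$, and we are left with $gg$, $ge$ and $ee$. The last two are pure
triplets \cite{psd}. The proof of Eq.~(\ref{eq:law}) thus applies with
$\ket\sigma\to\ket{gg}$ and $a_S\to\abg$. It now requires energy--independent
phases only over the range $\epsilon$, and $\abg$ may be taken from
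experiment.

Write $\cos\theta=-\delta/\epsilon$, $c=\cos(\theta/2)$ and
$s=\sin(\theta/2)$. The dressed thresholds are $0$, $\epsilon$ and
$2\epsilon$, and their $gg$ weights are $c^4$, $2c^2s^2$ and $s^4$. Hence
\begin{equation}
 a=a_T+\frac{c^4}{1/d-G},\qquad
 G=2c^2s^2Q(\epsilon)+s^4Q(2\epsilon).
 \label{eq:three}
\end{equation}
The resonances are the roots of $G=1/d$. At fixed $\theta$, the strength of
each pole is $c^4/\partial_\epsilon G$.

These roots can be counted. For $0<\theta<\pi$, the function $G(\epsilon)$
starts from zero and increases strictly, by Eq.~(\ref{eq:overlap}). Its poles
lie at the triplet binding energies and at their halves. There is therefore
exactly one resonance between any two consecutive poles, and one below the
first pole if and only if $d>0$. As $\theta$ goes from 0 to $\pi$, each root
traces a bounded arc from the red to the blue side of the $(\delta,\Omega)$
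plane. The resonances of Ref.~\cite{psd} are the red ends of the one--photon
arcs. The other arcs start at the two--photon lines, which have been seen in
photoassociation of sodium \cite{ballu}. At the blue ends the atoms are in the
stretched state $e$, and the widths scale as $B_0^4$ or $B_0^6$. The selection
rule of Ref.~\cite{psd}, which forbids such resonances at order $B_0^2$, is
thus lifted at higher order.

For $^{133}$Cs the last triplet level is bound by only 5~kHz. Once $\epsilon$
is much larger than this, $A(\epsilon)$ and $A(2\epsilon)$ are small compared
with $a_T$, and Eq.~(\ref{eq:three}) tends to
\begin{equation}
 \frac1a=\frac{c^4}{\abg}+\frac{1-c^4}{a_T}.
\end{equation}
This is the non--hyperbolic resonance of Ref.~\cite{psd}. Its shape depends
only on $\delta/\Omega$, so its width is linear in $B_0$. Its pole is at
$c^4=\abg/d$, that is, at $\delta\simeq-0.47\,\Omega$.

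For $^{87}$Rb we have $d=1.42\,a_0\ll\bar a$. Near $\epsilon=E_T$ we may keep
only the pole of $G$, with a relative error of order $d/\bar a$:
\begin{equation}
 a=a_T+c^4d+\frac{2c^6s^2\,\rho d^2}{E_T-2c^2s^2\rho d-\epsilon}.
 \label{eq:arc}
\end{equation}
The numerator is at most $(27/128)\rho d^2$, a value reached at
$\theta=\pi/3$, or $B_0\simeq9$~G. The equivalent width is 2.4~kHz, whereas
the $B_0^2$ law of Ref.~\cite{psd} would give 6~kHz at 10~G.

The width in frequency, however, keeps growing. The arc culminates at
$\delta=0$ and $\Omega_c=E_T-\rho d/2$, which corresponds to $B_0\simeq10$~G.
There the red and blue poles merge, and to leading order in $d$
\begin{equation}
 a\simeq a_T-\frac{\rho d^2/8}{\Omega-\Omega_c+\delta^2/2\Omega_c}.
 \label{eq:fold}
\end{equation}
Any large $a$, of either sign, can be selected with $\Omega$ while remaining
stationary in $\delta$. This is the familiar first--order protection of
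resonantly dressed states. In Eq.~(\ref{eq:hyp}), the change in $a$ exceeds
its background value for $|\omega-\omega_{\rm res}|<|\Delta\omega|$. At
$\Omega=\Omega_c$ the same criterion gives
\begin{equation}
 |\delta|<\frac d2\sqrt{\frac{\rho\,\Omega_c}{a_T}}\simeq270~{\rm kHz},
\end{equation}
which is 45 times the width estimated from Ref.~\cite{psd} at the same
amplitude. A static field along $\bm e_z$ changes $\delta$ by 2.1~MHz/G, so
the tolerance to stray fields rises from 3~mG to 130~mG. No loss channel is
opened. The amplitude must however be controlled to
$\rho d^2/(8a_T\Omega_c)=6\times10^{-5}$, compared with
$\Delta\omega/(2\alpha B_0^2)=2.5\times10^{-4}$ at weak field.

When the amplitude is the limiting factor, two tones are preferable. Ballu
{\it et al.} cancelled the shift of the atomic levels with two tones placed
symmetrically about $\Ehf$ \cite{ballu}. That leaves the molecular shift
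$p\rho d$ of Eq.~(\ref{eq:shift}), which is still $\abg/d\simeq70$ widths in
$^{87}$Rb. We can compensate it too, by offsetting the pair of tones.

Take two $\sigma^+$ tones at $\Ehf+\delta_c\pm\nu$, each with Rabi frequency
$\Omega$. The spin Hamiltonian of each atom is
$-\delta_c\ket e\bra e+\Omega\cos(\nu t)\,\sigma_x$. We work to all orders in
$z=2\Omega/\nu$, and to leading order in $d/\bar a$, $\rho d/E_T$ and
$\delta_c/\nu$, which are 2--3\%. The transformation
$\exp(-i\varphi\sigma_x/2)$, with $\varphi=z\sin\nu t$, removes the drive
exactly. The detuning averages to an energy $-\delta_cJ_0(z)$ per atom in $e$,
where $J_k$ denotes a Bessel function. The interaction becomes $V_T$ plus a
short--range term $d\,\ket\xi\bra\xi$, with
\begin{equation}
 \ket{\xi}=\cos^2\tfrac\varphi2\,\ket{gg}
 +\tfrac i{\sqrt2}\sin\varphi\,\ket{ge}-\sin^2\tfrac\varphi2\,\ket{ee}.
\end{equation}
Its radial matrix element is $\rho d$ in the bound state, and $\sqrt\rho\,d$
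between the bound and threshold states.

The Hamiltonian is invariant under a half--period shift combined with
$\ket e\to-\ket e$. Starting from $gg$, the $ge$ channel therefore carries
only odd harmonics of $\nu$, and $gg$ and $ee$ only even ones. For
$\nu\simeq E_T$, only the $ge$ level is resonant. The time average of
$|\xi_{ge}|^2$ gives its position, and the first harmonic of
$\xi_{ge}^*\xi_{gg}$ gives its strength:
\begin{align}
 \nu_{\rm res}&=E_T+\delta_cJ_0(z)-\tfrac14\rho d\,[1-J_0(2z)],\\
 |\abg\Delta\nu|&=K^2\rho d^2,\quad
 K=\frac{2J_1(z)+J_1(2z)}{4\sqrt2}.
\end{align}
For small $z$ the strength reduces to Eq.~(\ref{eq:width}) with $C=1$. The
position is stationary with respect to the amplitude when
\begin{equation}
 \delta_c=-\rho d\,\frac{J_1(2z)}{2J_1(z)} .
\end{equation}
Since $d>0$ in $^{87}$Rb, this offset is negative, as is needed to keep the
zero--energy $ee$ channel closed.

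For $z=1/2$, or 2.5~G per tone, we find $\delta_c=-0.74$~MHz, a width of
310~Hz, and $\partial_z^2\nu_{\rm res}=0.087\,\rho d$. A relative error
$\zeta$ common to both amplitudes then moves the pole by
$8.8\,\zeta^2$~kHz. This stays below the width for $|\zeta|\le15\%$, a
tolerance 600 times that of a single tone. Higher--order terms change the
required $\delta_c$ and the curvature only slightly. The ratio of the two
amplitudes must still be stable, which is natural if they come from the
modulation of one carrier.

The price is that the molecule can decay. The leading process is into the $ge$
continuum at energy $\nu$, through the second harmonic $J_2(2z)/4$ of
$|\xi_{ge}|^2$. By the golden rule, the level acquires a half--width
$\rho d^2[J_2(2z)/4]^2q$, where $q=|{\rm Im}\,Q(-\nu)|$. For
$\nu\gg E_\beta$ one has $\cot\pi\mathcal F\to\pm i$, so that
$q\simeq\bar a/[\bar a^2+(a_T-\bar a)^2]$. The real part of $a$ then sweeps a
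finite range, $16K^2/[qJ_2^2(2z)]\simeq3\times10^3\,a_0$ at $z=1/2$. This
range grows as $z^{-2}$ at lower power.

Our results give the position and strength of mw--FFRs at any amplitude from a
few known atomic constants, and they improve the prospects for the two species
with the narrowest known resonances. Their limits should be kept in mind. For
$^7$Li the pole itself is stronger. For $^{87}$Rb the gain lies in the
tolerance to technical fluctuations, while the strength remains bounded by
Eq.~(\ref{eq:arc}). For $^{23}$Na and $^{41}$K we find no wider resonance at
amplitudes up to 10~G. Dipolar relaxation and three--body recombination are
outside the model, as they are in Ref.~\cite{psd}, and will set the lifetime
of a dressed gas. The merging of the two poles of $^{87}$Rb near 10~G would be
a direct experimental test of Eq.~(\ref{eq:three}).

\end{document}
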